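\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\bS{\mathbb{S}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[Rate of convergence for Isaacs equations]
{An elementary proof of the algebraic rate of convergence
of finite-difference schemes for elliptic Isaacs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Isaacs equations, finite differences, viscosity solutions,
error estimates}
\subjclass[2020]{35J60, 39A14, 65N15}

\begin{abstract}
We give a short self-contained proof of Krylov's theorem that
finite-difference approximations of uniformly elliptic Isaacs equations
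in bounded $C^{2}$ domains converge at an algebraic rate.
No regularity theory for the differential equation is used.
\end{abstract}

\maketitle

\section{Introduction}

Caffarelli and Souganidis \cite{CS} obtained the first algebraic error
bound for difference approximations of a general uniformly elliptic
equation $F(D^{2}u)=f(x)$, with $F$ neither convex nor concave.
Turanova \cite{Tu} allowed $F$ to depend on $x$, and Krylov \cite{Kr15}
treated Isaacs equations with variable coefficients and all lower-order
terms. The purpose of this note is to prove Krylov's theorem from first
principles.

The proof in \cite{Kr15} rests on four substantial results. They are the
solvability in $C^{1,1}_{loc}$ of certain cut-off equations
\cite{Kr12}, a rate of convergence as the cut-off is removed
(taken from the theory of stochastic games), a version of Lin's
estimate of second derivatives \cite{Lin}, and the discrete Aleksandrov
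estimate of Kuo and Trudinger \cite{KT90,KT92}. In \cite{Kr14} Krylov
replaced the games with an analytic argument based on H\"older estimates
of the gradient and kept the other three ingredients. The proof in
\cite{Tu} uses global H\"older estimates of the gradient, the
Crandall--Ishii lemma, and the partial regularity theorem of \cite{CS}.

We use none of these results, because we look for regularity on the
lattice only. A one-line formula, \eqref{F}, defines an auxiliary
difference equation that is almost invariant under translations.
A counting argument shows that its solution $w$ is close to a quadratic
polynomial near most lattice points. One doubling of variables then
shows that both the viscosity solution and the solution of the given
scheme are close to $w$. The viscosity solution enters only through its
definition. As in \cite{CS,Tu,Kr15}, the resulting exponent is small and
depends on the ellipticity constant. We do not address the extension
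in \cite{Kr14} to leading coefficients that are merely H\"older
continuous.

Convergence of monotone schemes without a rate goes back to Barles and
Souganidis \cite{BS}. For convex equations much more is known, including
explicit rates in the degenerate case; see \cite{Kr97,Kr00,BJ}. For
finite element approximations of Isaacs equations see \cite{SZ}.

Several of the ideas below are borrowed. The plan of finding quadratic
expansions outside a small set, and then choosing a contact point outside
that set, is from \cite{CS} (see also \cite{ASS}). Changing the equation
where the derivatives are large and applying an estimate of Lin's type to
increments are ideas of \cite{Kr15}. Theorem \ref{thm:count} is a lattice
analogue of Lin's estimate, and its proof adapts the argument of Mooney
\cite{Mo}. Formula \eqref{F} is modeled on McShane's extension
\cite{Mc} and on the max-min representations of Evans \cite{Ev}.
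In Section \ref{sec:proof} we use Jensen's linear perturbations
\cite{Je}, count slopes in the manner of \cite{KT90}, absorb the
oscillation of the leading coefficients by ellipticity as Ishii and Lions
do in \cite{IL}, and finish with Widman's hole-filling trick.

We end the introduction with notation. Let $e_{1},\dots,e_{d}$ be the
standard basis of $\bR^{d}$, $\bZ^{d}_{h}=h\bZ^{d}$, and let $\bS$ be the
space of symmetric $d\times d$ matrices. All norms $|\cdot|$ are
Euclidean, and $B_{r}(x)$ is the {\em closed\/} ball with center $x$ and
radius $r$. A {\em jet\/} is a triple
$J=(J_{0},J',J'')\in\bR\times\bR^{d}\times\bS$. For smooth $\phi$ and
a function $H(J,x)$ we write
$$
J\phi(x)=(\phi(x),D\phi(x),D^{2}\phi(x)),\qquad
H[\phi](x)=H(J\phi(x),x).
$$
Repeated indices are summed. Throughout, $G\subset\bR^{d}$ is a bounded
open set with $C^{2}$ boundary, and
$\rho(x)=\dist(x,\bR^{d}\setminus G)$.

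\section{Main result}

Let $A$ and $B$ be nonempty sets. For $\alpha\in A$ and $\beta\in B$
consider a function $f^{\alpha\beta}$ on $\bR^{d}$ and an operator
$$
L^{\alpha\beta}=a^{\alpha\beta}_{ij}(x)D_{ij}
+b^{\alpha\beta}_{i}(x)D_{i}-c^{\alpha\beta}(x).
$$

\begin{assumption}\label{ass}
There are $\delta,\gamma\in(0,1]$ such that, for all
$\alpha,\beta,x,y$,

(i) $a^{\alpha\beta}(x)\in\bS$ has eigenvalues in
$[\delta,\delta^{-1}]$, $c^{\alpha\beta}\geq0$, and
$|b^{\alpha\beta}|,c^{\alpha\beta},|f^{\alpha\beta}|\leq\delta^{-1}$;

(ii) $|a^{\alpha\beta}(x)-a^{\alpha\beta}(y)|
+|b^{\alpha\beta}(x)-b^{\alpha\beta}(y)|\leq\delta^{-1}|x-y|$;

(iii) $|c^{\alpha\beta}(x)-c^{\alpha\beta}(y)|
+|f^{\alpha\beta}(x)-f^{\alpha\beta}(y)|\leq\delta^{-1}|x-y|^{\gamma}$.
\end{assumption}

In \cite{Kr15} one has $a=\sigma\sigma^{*}/2$ with bounded Lipschitz
$\sigma$, and the hypotheses made there imply Assumption \ref{ass}
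with a smaller $\delta$. Put
$$
H(J,x)=\sup_{\alpha\in A}\inf_{\beta\in B}
\big[a^{\alpha\beta}_{ij}(x)J''_{ij}+b^{\alpha\beta}_{i}(x)J'_{i}
-c^{\alpha\beta}(x)J_{0}+f^{\alpha\beta}(x)\big].
$$
Let $v\in C(\bar G)$ be a viscosity solution of $H[v]=0$ in $G$ with
$v=0$ on $\partial G$. Thus $H[\phi](x)\leq0$ whenever a smooth $\phi$
touches $v$ locally from below at $x\in G$, and $H[\phi](x)\geq0$
whenever it does so from above.

A scheme is specified by a finite set $\Lambda=\{l_{k}\}\subset\bZ^{d}$
containing $e_{1},\dots,e_{d}$ and a representation
\begin{equation}\label{rep}
L^{\alpha\beta}=a^{\alpha\beta}_{k}(x)D^{2}_{l_{k}}
+\bar b^{\alpha\beta}_{k}(x)D_{l_{k}}-c^{\alpha\beta}(x),\quad
\delta\leq a^{\alpha\beta}_{k}\leq\delta^{-1},\quad
|\bar b^{\alpha\beta}_{k}|\leq\delta^{-1},
\end{equation}
where $D_{l}=\langle l,D\rangle$. Such representations exist once
$\delta$ is decreased (see \cite{KT92}). We take any one of them and
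require no regularity of $a^{\alpha\beta}_{k}$ or
$\bar b^{\alpha\beta}_{k}$. Let $L^{\alpha\beta}_{h}$ be obtained
from \eqref{rep} by replacing $D^{2}_{l}g(x)$ and $D_{l}g(x)$ with
\begin{equation}\label{diff}
\frac{g(x+hl)-2g(x)+g(x-hl)}{h^{2}}\quad\text{and}\quad
\frac{g(x+hl)-g(x)}{h},
\end{equation}
and let
$$
H_{h}[g]=\sup_{\alpha\in A}\inf_{\beta\in B}
[L^{\alpha\beta}_{h}g+f^{\alpha\beta}].
$$
With $R=\max_{k}|l_{k}|$ set
$$
G_{h}=G\cap\bZ^{d}_{h},\quad
G^{o}_{h}=\{x\in\bZ^{d}_{h}:B_{Rh}(x)\subset G\},\quad
\partial_{h}G=G_{h}\setminus G^{o}_{h}.
$$
For small $h$ the problem $H_{h}[v_{h}]=0$ on $G^{o}_{h}$,
$v_{h}=0$ on $\partial_{h}G$, has exactly one solution
(see \cite{KT92} or Lemma \ref{lem:exist} below).
The following is Theorem 2.1 of \cite{Kr15}.

\begin{theorem}\label{thm:main}
There are constants $N$ and $\eta>0$ such that
$|v_{h}-v|\leq Nh^{\eta}$ on $G_{h}$ whenever $h>0$ is small enough.
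\end{theorem}

The proof occupies Section \ref{sec:proof}, and the two sections before
it supply the tools. From now on $N$ denotes various positive constants
depending only on $d,\delta,\gamma,\Lambda$, and $G$, and $h$ is smaller
than a positive constant depending on the same data.

\section{A general estimate on the lattice}

Let $\bL$ be the compact set of all lists $L=(a_{k},b_{k},c)$ of numbers
with $\delta\leq a_{k}\leq\delta^{-1}$, $|b_{k}|\leq\delta^{-1}$, and
$0\leq c\leq\delta^{-1}$. We also write $L$ for the operator
$a_{k}D^{2}_{l_{k}}+b_{k}D_{l_{k}}-c$, $LJ$ for its value on a jet $J$,
and $L_{h}$ for its discretization by \eqref{diff}. Set
$$
M_{h}g(x)=\min_{L\in\bL}L_{h}g(x).
$$
If $h\leq\delta^{2}/2$, each value $g(x\pm hl_{k})$ enters
$h^{2}L_{h}g(x)$ with weight at least $\delta/2$. Hence, if $g\geq0$ at
$x$ and at all the points $x\pm hl_{k}$, then
\begin{equation}\label{nb}
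0\leq\frac{\delta}{2}\sum_{k}\big[g(x+hl_{k})+g(x-hl_{k})\big]
\leq Ng(x)+h^{2}M_{h}g(x).
\end{equation}
In particular, since $c\geq0$, we have $M_{h}g\geq0$ at a point where
$g$ has a nonpositive minimum.

We need the usual barriers. Each $x_{0}\in\partial G$ lies on an exterior
ball $B_{r_{0}}(z)$, with $r_{0}$ independent of $x_{0}$. Put
$$
\psi_{x_{0}}(x)=\lambda_{1}
\big(e^{-\lambda r_{0}^{2}}-e^{-\lambda|x-z|^{2}}\big).
$$
In $G$ we have $Le^{-\lambda|x-z|^{2}}\geq
(4\delta r_{0}^{2}\lambda^{2}-N\lambda)e^{-\lambda|x-z|^{2}}$ for
$\lambda\geq1$. So we can fix $\lambda$, and then $\lambda_{1}$, so large
that for all $L\in\bL$ and small $h$
\begin{equation}\label{bar}
0\leq\psi_{x_{0}}(x)\leq N|x-x_{0}|,\quad L\psi_{x_{0}}\leq-1,\quad
L_{h}\psi_{x_{0}}\leq-1\quad\text{in }G.
\end{equation}
We also set $\psi=1+\psi_{x_{0}}$ for one fixed $x_{0}$. Then
$1\leq\psi\leq N$ and $L\psi,L_{h}\psi\leq-1$ in $G$.

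\begin{lemma}\label{lem:max}
Let $\Omega\subset G^{o}_{h}$ and $s,s'\geq0$. If $M_{h}g\leq s$ on
$\Omega$ and $g\geq-s'$ on $G_{h}\setminus\Omega$, then
$g\geq-s'-Ns\rho$ on $G_{h}$.
\end{lemma}

\begin{proof}
Take $\bar s>s$. If the minimum of $g+\bar s\psi_{x_{0}}$ over $G_{h}$
were less than $-s'$, it would be attained at a point of $\Omega$, where
we would get $0\leq M_{h}(g+\bar s\psi_{x_{0}})\leq s-\bar s$. Thus
$g\geq-s'-s\psi_{x_{0}}$ for every $x_{0}\in\partial G$, and
\eqref{bar} gives the claim.
\end{proof}

We say that a function $g$ on $\bZ^{d}_{h}$ is {\em $(p,t)$-supported\/}
at $x\in\bZ^{d}_{h}$ if
\begin{equation}\label{supp}
g(x+z)\geq g(x)+\langle p,z\rangle-t|z|^{2}\quad
\text{for all }z\in\bZ^{d}_{h}.
\end{equation}
Let $C_{t}$ be the set of points at which this holds with some
$p\in\bR^{d}$, and let
$$
G'_{h}=\{x\in\bZ^{d}_{h}:\rho(x)>(R+1)h\}.
$$
All the interior regularity we need comes from the next result.

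\begin{theorem}\label{thm:count}
There is $\kappa\in(0,1/2]$, depending only on $d,\delta,\Lambda,G$,
such that, if $|g|\leq1$ on $\bZ^{d}_{h}$ and $M_{h}g\leq1$ on $G'_{h}$,
then
$$
n(t):=h^{d}\,\#(G_{h}\setminus C_{t})\leq Nt^{-\kappa}
\quad\text{for }1\leq t\leq h^{-2}.
$$
\end{theorem}

\begin{proof}
{\em Step 1. Slopes are almost unique.} Suppose that $g$ is
$(p,t)$-supported at $y\in G'_{h}$ and $t\geq1$. Taking $z$ along the
coordinate axes with $1\leq|z|\leq2$ in \eqref{supp}, we find
$|p|\leq Nt$. Hence the supporting paraboloid $P$ satisfies
$M_{h}(g-P)(y)\leq Nt$, and \eqref{nb} applied to $g-P$ yields
$$
g(y\pm he_{i})-g(y)\leq\pm hp_{i}+N_{1}th^{2}.
$$
If $g$ is also $(q,T)$-supported at $y$, the left-hand side is at least
$\pm hq_{i}-Th^{2}$. Therefore
\begin{equation}\label{slope}
|q_{i}-p_{i}|\leq(T+N_{1}t)h,\quad i=1,\dots,d.
\end{equation}

{\em Step 2. A map into $C_{T}$.} Fix $t\in[1,h^{-2}]$ and put $T=\mu t$,
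where $\mu=N_{1}+3$. Let $\Gamma$ be the supremum of the affine
functions lying below $g+t|\cdot|^{2}$ on the lattice. It is finite and
convex on $\bR^{d}$, it satisfies $\Gamma\geq t|\cdot|^{2}-1$, and it
equals $g+t|\cdot|^{2}$ on $C_{t}$. For each $x\in\bZ^{d}_{h}$ choose an
affine function $\ell_{x}$ supporting $\Gamma$ at $x$, and put
$$
P_{x}=\ell_{x}-t|\cdot|^{2},\qquad p(x)=DP_{x}(x).
$$
Then $P_{x}\leq g$ and $P_{x}(x)\geq-1$. If $x\in C_{t}$, then $g$ is
$(p(x),t)$-supported at $x$. By the monotonicity of subgradients,
\begin{equation}\label{mono}
\langle p(x)-p(x'),x-x'\rangle\geq-2t|x-x'|^{2}.
\end{equation}

Let $y=\pi(x)$ be a lattice point minimizing
$g-P_{x}+(T-t)|\cdot-x|^{2}$. Then $g$ is $(q(x),T)$-supported at $y$,
where
$$
q(x)=p(x)+2T(x-y).
$$
Moreover, $(T-t)|y-x|^{2}\leq g(x)-P_{x}(x)\leq2$, so that
$|y-x|\leq t^{-1/2}$. Consequently $\pi$ maps
$$
U=\{x\in G_{h}\setminus C_{t}:\rho(x)>t^{-1/2}+(R+1)h\}
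$$
into $G'_{h}\cap C_{T}$.

{\em Step 3. Counting.} Let $x,x'\in U$ and $\pi(x)=\pi(x')$. By
\eqref{mono}, and by \eqref{slope} with $T$ in place of $t$,
$$
2(T-t)|x-x'|^{2}\leq\langle q(x)-q(x'),x-x'\rangle\leq NTh|x-x'|.
$$
Thus $|x-x'|\leq Nh$, and $\pi$ is at most $N$-to-one on $U$.

Next, suppose that $x\in U$ and $y=\pi(x)\in C_{t}$. Since
$h\sum_{i}|z_{i}|\leq|z|^{2}$ for $z\in\bZ^{d}_{h}$, we get from
\eqref{mono} and \eqref{slope} that
$$
2(T-t)|x-y|^{2}\leq\langle q(x)-p(y),x-y\rangle
\leq(T+N_{1}t)|x-y|^{2}.
$$
By the choice of $\mu$ this forces $x=y$, which is impossible because
$x\notin C_{t}$.

Hence $\pi(U)\subset G_{h}\cap(C_{T}\setminus C_{t})$ and
$h^{d}\#U\leq N[n(t)-n(\mu t)]$. The points of $G_{h}\setminus C_{t}$
outside $U$ are within $(R+2)t^{-1/2}$ of $\partial G$, so there are at
most $Nt^{-1/2}h^{-d}$ of them. It follows that
$$
n(\mu t)\leq\theta n(t)+Nt^{-1/2}
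$$
with a constant $\theta\in(0,1)$. Choose $\kappa\in(0,1/2]$ with
$\theta\mu^{\kappa}<1$. Since $n(1)\leq N$, induction proves the estimate
when $t$ is a power of $\mu$. This suffices, as $n$ is nonincreasing.
\end{proof}

\section{Application to an auxiliary equation}

By \eqref{rep} and Assumption \ref{ass},
\begin{gather}
H(J,x)-H(\tilde J,x)\geq\min_{L\in\bL}L(J-\tilde J),\qquad
|H(0,x)|\leq\delta^{-1},\label{H1}\\
|H(J,x)-H(J,y)|\leq N|x-y|(|J'|+|J''|)+N|x-y|^{\gamma}(1+|J_{0}|).
\label{H2}
\end{gather}
In particular, $H$ is Lipschitz continuous in $J$ and nonincreasing in
$J_{0}$. We want an equation in which $x$ appears only through $H(J,x)$
with $J$ not too large. So we set $K=h^{-\gamma/4}$ and
\begin{equation}\label{F}
F_{h}[g](x)=\max_{|\tilde J|\leq K}\,\min_{L\in\bL}
\big[H(\tilde J,x)+L_{h}g(x)-L\tilde J\,\big].
\end{equation}
The definitions show that
\begin{equation}\label{ell}
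F_{h}[g]-F_{h}[\tilde g]\geq M_{h}(g-\tilde g),\qquad
H_{h}[g]-H_{h}[\tilde g]\geq M_{h}(g-\tilde g).
\end{equation}
If $|J|\leq K$ and we replace $L_{h}g(x)$ with $LJ$ in \eqref{F}, then
by \eqref{H1} the maximum is attained at $\tilde J=J$ and equals
$H(J,x)$. Therefore
\begin{equation}\label{cons}
|F_{h}[g](x)-H(J,x)|\leq\max_{L\in\bL}|L_{h}g(x)-LJ|
\quad\text{if }|J|\leq K.
\end{equation}
In particular, $F_{h}[0]=H(0,\cdot)=H_{h}[0]$.

\begin{lemma}\label{lem:exist}
Each of the equations $F_{h}[w]=0$ and $H_{h}[v_{h}]=0$ on $G^{o}_{h}$
has a unique solution vanishing on $\partial_{h}G$. Furthermore,
$M_{h}(\pm w)\leq\delta^{-1}$ on $G^{o}_{h}$,
$|w|+|v_{h}|\leq N\rho$ on $G_{h}$, and $|v|\leq N\rho$ on $\bar G$.
\end{lemma}

\begin{proof}
By \eqref{nb} and \eqref{ell}, for small $\tau>0$ the continuous map
$g\mapsto(g+\tau F_{h}[g])I_{G^{o}_{h}}$ preserves the order of functions
on $G_{h}$. Also $F_{h}[\psi/\delta]\leq0\leq F_{h}[-\psi/\delta]$.
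So the iterates of $-\psi/\delta$ increase, stay below $\psi/\delta$,
and converge to a solution $w$. By \eqref{ell},
$M_{h}(\pm w)\leq|F_{h}[0]|\leq\delta^{-1}$, and $M_{h}g\leq0$ for the
difference $g$ of two solutions. Lemma \ref{lem:max} now gives the bound
on $w$ and uniqueness. The same proof works for $H_{h}$.

If $v+2\delta^{-1}\psi_{x_{0}}$ had a minimum $s<0$, then
$\phi=s-2\delta^{-1}\psi_{x_{0}}$ would touch $v$ from below at a point
of $G$, although $H[\phi]\geq\delta^{-1}$ by \eqref{H1}. Hence
$v\geq-N\rho$. The upper bound is symmetric.
\end{proof}

Extend $w$ by zero to $\bZ^{d}_{h}$. For $y\in G_{h}$ let $Q_{y}$ be the
unique polynomial of degree at most two that agrees with $w$ at the
{\em nodes\/}
$$
y,\quad y+he_{i},\quad y+he_{i}+he_{j}\qquad(i,j=1,\dots,d).
$$

\begin{theorem}\label{thm:quad}
There is a set $E\subset G_{h}$ with $h^{d}\#E\leq Nh^{\kappa\gamma/4}$
such that
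\begin{equation}\label{quad}
|(w-Q_{y})(y+z)|\leq Nh^{\gamma/2-1}|z|^{3}\quad
\text{for }y\in G_{h}\setminus E,\ z\in\bZ^{d}_{h}.
\end{equation}
\end{theorem}

\begin{proof}
Let $g_{i}=w(\cdot+he_{i})-w$. If $x\in G'_{h}$, then $F_{h}[w]$ vanishes
at $x$ and at $x+he_{i}$. By \eqref{H2} and \eqref{F},
$$
\big|F_{h}[w(\cdot+he_{i})](x)-F_{h}[w](x+he_{i})\big|\leq NKh^{\gamma}.
$$
So \eqref{ell} gives $M_{h}(\pm g_{i})\leq NKh^{\gamma}$ on $G'_{h}$.
Outside $G'_{h}$ we have $|g_{i}|\leq Nh$, and by Lemma \ref{lem:max}
$|g_{i}|\leq NKh^{\gamma}$ everywhere. Apply Theorem \ref{thm:count} with
$t=K$ to the $2d$ functions $\pm g_{i}/(NKh^{\gamma})$, and let $E$ be the
union of the corresponding sets $G_{h}\setminus C_{K}$. It has the
required size.

Fix $y\in G_{h}\setminus E$ and $i$, and put $W=w-Q_{y}$. The function
$g=W(\cdot+he_{i})-W$ differs from $g_{i}$ by an affine function. Hence,
with $\omega=NK^{2}h^{\gamma}=Nh^{\gamma/2}$ and some
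$p^{\pm}\in\bR^{d}$,
$$
\langle p^{-},z\rangle-\omega|z|^{2}\leq g(y+z)-g(y)
\leq\langle p^{+},z\rangle+\omega|z|^{2},\quad z\in\bZ^{d}_{h}.
$$
Here $g(y)=g(y+he_{j})=0$. Taking $z=he_{j}$ we get
$p^{-}_{j}\leq\omega h$ and $p^{+}_{j}\geq-\omega h$, while
$z=-he_{j}$ gives $p^{+}_{j}-p^{-}_{j}\leq2\omega h$. Thus
$|p^{\pm}_{j}|\leq3\omega h$ and $|g(y+z)|\leq4\omega|z|^{2}$.
To obtain \eqref{quad}, add up the increments of $W$ along a shortest
lattice path from $y$ to $y+z$. This path stays in $B_{|z|}(y)$ and has
at most $N|z|/h$ steps.
\end{proof}

\section{Proof of Theorem \protect\ref{thm:main}}\label{sec:proof}

Let $(u,S)$ stand for either $(v,\bar G)$ or $(v_{h},G_{h})$. It is
enough to show that in both cases
\begin{equation}\label{goal}
|w-u|\leq Nh^{\eta}\quad\text{on }G_{h}.
\end{equation}
Besides $|u|\leq N\rho$, we need only the following property of $u$.

\begin{lemma}\label{lem:test}
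Let $x\in S$, $2Rh\leq r<\min(\rho(x),1)$, and $\tau>0$. Let $\phi$ be a
polynomial of degree at most two with $\phi(x)=u(x)$ and
$u\geq\phi-\tau r^{2}$ on $S\cap B_{r}(x)$. Then
$$
H[\phi](x)\leq N\tau+Nr^{\gamma}(1+|J\phi(x)|).
$$
\end{lemma}

\begin{proof}
Let $u-\phi+4\tau|\cdot-x|^{2}$ attain its minimum $s$ over
$S\cap B_{r}(x)$ at $x'$. Then $4\tau|x'-x|^{2}-\tau r^{2}\leq s\leq0$,
so $|x'-x|\leq r/2$ and $|s|\leq\tau$. The polynomial
$\tilde\phi=\phi-4\tau|\cdot-x|^{2}+s$ lies below $u$ on
$S\cap B_{r/2}(x')$ and equals $u$ at $x'$. If $u=v$, then
$H[\tilde\phi](x')\leq0$. If $u=v_{h}$, then $x'\in G^{o}_{h}$ and
$H_{h}[\tilde\phi](x')\leq0$ by \eqref{ell} and \eqref{nb}, whence
$H[\tilde\phi](x')\leq Nh|D^{2}\tilde\phi|$. In either case the claim
follows from \eqref{H1} and \eqref{H2}, because
$|J\tilde\phi(x')-J\phi(x)|\leq N\tau+Nr|J\phi(x)|$.
\end{proof}

For $\eps>0$ define
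$$
m(\eps)=\max_{x\in S,\,y\in G_{h}}\frac{1}{\psi(y)}
\Big(w(y)-u(x)-\frac{|x-y|^{2}}{2\eps}\Big)_{+}.
$$
This function is nondecreasing and bounded by $N$, and
$w-u\leq Nm(\eps)$ on $G_{h}$. Put $\chi=\kappa\gamma/(9d)$.

\begin{lemma}\label{lem:step}
If $h^{\chi}\leq\eps\leq1$, then
$m(\eps)\leq N[m(2\eps)-m(\eps)]+N\eps^{\gamma/2}$.
\end{lemma}

\begin{proof}
We may assume that $m:=m(\eps)>0$. Set $r=h^{1-2\chi}$. Since
$\chi\leq\gamma/18$, for small $h$ we have
\begin{equation}\label{scales}
(2R+d)h\leq r\leq\sqrt\eps/3,\quad h\leq\eps^{2}r,\quad
h^{\gamma/2-1}r\leq\eps,\quad r\leq r^{\gamma}\leq\eps^{2}.
\end{equation}

{\em Step 1. Doubling the variables.} For $|p|\leq\eps$ consider on
$S\times G_{h}$ the function
$$
\Phi_{p}(x,y)=w(y)-u(x)-m\psi(y)-\langle p,y\rangle
-\frac{|x-y|^{2}}{2\eps}.
$$
Let $(x,y)$ be any of its maximum points. Since $\max\Phi_{0}=0$, we have
$\Phi_{0}(x,y)\geq-N\eps$. Together with the definition of $m(2\eps)$
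this gives
\begin{equation}\label{two}
m\psi(y)+\frac{|x-y|^{2}}{2\eps}-N\eps\leq w(y)-u(x)
\leq m(2\eps)\psi(y)+\frac{|x-y|^{2}}{4\eps}.
\end{equation}
Hence
\begin{equation}\label{dist}
\frac{|x-y|^{2}}{\eps}\leq N[m(2\eps)-m]+N\eps,\qquad
|x-y|\leq N\sqrt\eps.
\end{equation}
If $\rho(x)$ or $\rho(y)$ is at most $\sqrt\eps$, then
$|w(y)|+|u(x)|\leq N\sqrt\eps$, so $m\leq N\sqrt\eps$ by \eqref{two} and
we are done. We therefore assume that $\rho(x),\rho(y)>\sqrt\eps$ at
every maximum point of every $\Phi_{p}$.

{\em Step 2. A maximum point with $y\notin E$.} With $p,x,y$ as above,
write $\Phi_{p}(x,y)-\Phi_{p}(x,\cdot)=\phi-w$, where
$$
\phi=m\psi+\langle p,\cdot\rangle+\frac{|\cdot-x|^{2}}{2\eps}
+\text{const}.
$$
The function $\phi$ and its first two derivatives are bounded in $G$ by
$N/\eps$. So $M_{h}(\phi-w)\leq N/\eps$ on $G^{o}_{h}$ by Lemma
\ref{lem:exist}. Also $\phi-w$ is nonnegative on $G_{h}$ and vanishes at
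$y$. Applying \eqref{nb} at $y$ and then at the points $y+he_{i}$, we see
that $0\leq\phi-w\leq Nh^{2}/\eps$ at all the nodes of $Q_{y}$. At these
nodes, then, $Q_{y}$ is within $Nh^{2}/\eps$ of the first-order Taylor
polynomial of $\phi$ at $y$. With $\xi=(y-x)/\eps$ it follows that
\begin{equation}\label{jet}
|DQ_{y}(y)-mD\psi(y)-\xi-p|\leq Nh/\eps,\qquad|D^{2}Q_{y}|\leq N/\eps.
\end{equation}

For each $y\in G_{h}$ fix a point $x(y)\in S$ minimizing
$u+|\cdot-y|^{2}/(2\eps)$. Every $\Phi_{p}$ has a maximum point of the
form $(x(y),y)$. Let $Y$ be the set of all $y$ that occur in this way. By
\eqref{jet}, $y$ determines $p$ to within $Nh/\eps$, so that
$B_{\eps}(0)$ is covered by $\#Y$ balls of radius $Nh/\eps$. Thus
$$
h^{d}\#Y\geq\eps^{2d}/N\geq h^{2\kappa\gamma/9}/N,
$$
and for small $h$ this exceeds $h^{d}\#E$. We can therefore fix $p$ and a
maximum point $(x,y)$ of $\Phi_{p}$ with $y\notin E$. Put
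$$
Q=Q_{y},\qquad X=D^{2}Q-mD^{2}\psi(y),
$$
and note that $|X|+|\xi|\leq N/\eps$.

{\em Step 3. The equation at $y$.} We have $|JQ(y)|\leq N/\eps\leq K$
for small $h$. By \eqref{quad}, \eqref{jet}, and \eqref{scales}, for all
$L\in\bL$,
$$
|L_{h}w(y)-LQ(y)|\leq Nh^{\gamma/2}+Nh/\eps\leq N\eps.
$$
So \eqref{cons} gives $|H[Q](y)|\leq N\eps$. Since $L\psi\leq-1$,
\eqref{H1} then gives $H[Q-m\psi](y)\geq m-N\eps$. At $y$ the value of
$Q-m\psi$ is at least $u(x)-N\eps$ by \eqref{two}, and its gradient is
within $N\eps$ of $\xi$ by \eqref{jet}. As $H$ is Lipschitz continuous in
$J$ and nonincreasing in $J_{0}$,
\begin{equation}\label{aty}
H(u(x),\xi,X,y)\geq m-N\eps.
\end{equation}

{\em Step 4. The equation at $x$.} Let $z\in\bZ^{d}_{h}$ and
$|z|\leq2r$, so that $y+z\in G_{h}$. By \eqref{quad}, \eqref{jet}, and
Taylor's formula for $\psi$, the increment of
$w-m\psi-\langle p,\cdot\rangle$ from $y$ to $y+z$ differs from
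$\langle\xi,z\rangle+\frac12\langle Xz,z\rangle$ by at most
$$
N(h^{\gamma/2-1}r^{3}+hr/\eps+r^{3})\leq N\eps r^{2}.
$$
Hence, for $x+\zeta\in S$, the inequality
$\Phi_{p}(x+\zeta,y+z)\leq\Phi_{p}(x,y)$ implies
\begin{equation}\label{low}
u(x+\zeta)\geq u(x)+\langle\xi,\zeta\rangle
+\frac12\langle Xz,z\rangle-\frac{|z-\zeta|^{2}}{2\eps}-N\eps r^{2}.
\end{equation}
Rounding $z$ to the nearest lattice point shows that, for $|\zeta|\leq r$,
this holds for all $z\in B_{3r/2}(0)$, since the additional error is at
most $Nhr/\eps\leq N\eps r^{2}$.

Fix a constant $\nu=1/N\leq1/2$ such that $\nu\eps|X|\leq1/2$, and take
$z=\zeta+\nu\eps X\zeta$. Then
\begin{align*}
\langle Xz,z\rangle-\frac{|z-\zeta|^{2}}{\eps}
&=\langle X\zeta,\zeta\rangle
+\nu\eps\big\langle((2-\nu)I+\nu\eps X)X\zeta,X\zeta\big\rangle\\
&\geq\langle(X+\nu\eps X^{2})\zeta,\zeta\rangle.
\end{align*}
In view of \eqref{low}, Lemma \ref{lem:test} applies with $\tau=N\eps$
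and yields
$$
H(u(x),\xi,X+\nu\eps X^{2},x)\leq N\eps+Nr^{\gamma}/\eps\leq N\eps.
$$
Because $\Lambda$ contains $e_{1},\dots,e_{d}$, we have
$L(0,0,X^{2})\geq\delta|X|^{2}$ for all $L\in\bL$. So, by \eqref{H1},
\begin{equation}\label{atx}
H(u(x),\xi,X,x)\leq N\eps-\delta\nu\eps|X|^{2}.
\end{equation}

Finally, \eqref{aty}, \eqref{atx}, and \eqref{H2} give
\begin{align*}
m&\leq N\eps+N|x-y|(|X|+|\xi|)+N|x-y|^{\gamma}-\delta\nu\eps|X|^{2}\\
&\leq N\eps+N|x-y|^{2}/\eps+N|x-y|^{\gamma},
\end{align*}
and \eqref{dist} completes the proof.
\end{proof}

Lemma \ref{lem:step} can be rewritten as
$$
m(\eps)\leq\theta m(2\eps)+\eps^{\gamma/2},\qquad
h^{\chi}\leq\eps\leq1,
$$
with $\theta=N/(N+1)<1$. Choose $\kappa_{1}\in(0,\gamma/2]$ such that
$\theta2^{\kappa_{1}}<1$. Since $m(2)\leq N$, induction gives
$m(2^{-j})\leq N2^{-j\kappa_{1}}$ as long as $2^{-j}\geq h^{\chi}$.
Taking the largest such $j$, we obtain $w-u\leq Nh^{\eta}$ on $G_{h}$
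with $\eta=\chi\kappa_{1}$.

To estimate $u-w$, replace $u$, $w$, $H(J,x)$, $H_{h}[g]$, $F_{h}[g]$ with
$-u$, $-w$, $-H(-J,x)$, $-H_{h}[-g]$, $-F_{h}[-g]$. This preserves the
equations, the consistency of $H_{h}$ with $H$, the properties
\eqref{H1}, \eqref{H2}, \eqref{ell}, \eqref{cons}, and the conclusions of
Lemma \ref{lem:exist} and Theorem \ref{thm:quad}. Nothing else about these
objects was used in the present section. This proves \eqref{goal}, and
Theorem \ref{thm:main} follows. \qed

\begin{thebibliography}{99}

\bibitem{ASS} S.N. Armstrong, L. Silvestre, and C.K. Smart,
{\em Partial regularity of solutions of fully nonlinear, uniformly
elliptic equations}, Comm. Pure Appl. Math. 65 (2012), 1169--1184.

\bibitem{BJ} G. Barles and E.R. Jakobsen, {\em Error bounds for monotone
approximation schemes for parabolic Hamilton--Jacobi--Bellman equations},
Math. Comp. 76 (2007), 1861--1893.

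\bibitem{BS} G. Barles and P.E. Souganidis, {\em Convergence of
approximation schemes for fully nonlinear second order equations},
Asymptotic Anal. 4 (1991), 271--283.

\bibitem{CS} L.A. Caffarelli and P.E. Souganidis, {\em A rate of
convergence for monotone finite difference approximations to fully
nonlinear, uniformly elliptic PDEs}, Comm. Pure Appl. Math. 61 (2008),
1--17.

\bibitem{Ev} L.C. Evans, {\em On solving certain nonlinear partial
differential equations by accretive operator methods}, Israel J. Math.
36 (1980), 225--247.

\bibitem{IL} H. Ishii and P.-L. Lions, {\em Viscosity solutions of fully
nonlinear second-order elliptic partial differential equations},
J. Differential Equations 83 (1990), 26--78.

\bibitem{Je} R. Jensen, {\em The maximum principle for viscosity
solutions of fully nonlinear second order partial differential
equations}, Arch. Rational Mech. Anal. 101 (1988), 1--27.

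\bibitem{Kr97} N.V. Krylov, {\em On the rate of convergence of
finite-difference approximations for Bellman's equations}, Algebra i
Analiz 9 (1997), 245--256.

\bibitem{Kr00} N.V. Krylov, {\em On the rate of convergence of
finite-difference approximations for Bellman's equations with variable
coefficients}, Probab. Theory Related Fields 117 (2000), 1--16.

\bibitem{Kr12} N.V. Krylov, {\em On the existence of smooth solutions for
fully nonlinear elliptic equations with measurable ``coefficients''
without convexity assumptions}, Methods Appl. Anal. 19 (2012), 119--146;
arXiv:1203.1298.

\bibitem{Kr15} N.V. Krylov, {\em On the rate of convergence of
finite-difference approximations for elliptic Isaacs equations in smooth
domains}, Comm. Partial Differential Equations 40 (2015), 1393--1407;
arXiv:1402.0252.

\bibitem{Kr14} N.V. Krylov, {\em To the theory of viscosity solutions for
uniformly elliptic Isaacs equations}, J. Funct. Anal. 267 (2014),
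4321--4340; arXiv:1404.1629.

\bibitem{KT90} H.-J. Kuo and N.S. Trudinger, {\em Linear elliptic
difference inequalities with random coefficients}, Math. Comp. 55 (1990),
37--53.

\bibitem{KT92} H.-J. Kuo and N.S. Trudinger, {\em Discrete methods for
fully nonlinear elliptic equations}, SIAM J. Numer. Anal. 29 (1992),
123--135.

\bibitem{Lin} F.-H. Lin, {\em Second derivative $L^{p}$-estimates for
elliptic equations of nondivergent type}, Proc. Amer. Math. Soc. 96
(1986), 447--451.

\bibitem{Mc} E.J. McShane, {\em Extension of range of functions}, Bull.
Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{Mo} C. Mooney, {\em A proof of the Krylov--Safonov theorem
without localization}, Comm. Partial Differential Equations 44 (2019),
681--690; arXiv:1811.04914.

\bibitem{SZ} A.J. Salgado and W. Zhang, {\em Finite element approximation
of the Isaacs equation}, ESAIM Math. Model. Numer. Anal. 53 (2019),
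351--374.

\bibitem{Tu} O. Turanova, {\em Error estimates for approximations of
nonhomogeneous nonlinear uniformly elliptic equations}, Calc. Var. Partial
Differential Equations 54 (2015), 2939--2983; arXiv:1309.4343.

\end{thebibliography}

\end{document}
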